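# Products of Random Matrices for Disordered Systems, Uniformly in the Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy, the specific heat and all cumulants of the overlap of a disordered strip can be evaluated from products of random transfer matrices with error bounds independent of the temperature, $T=0$ included. The result holds for arbitrary couplings in any non-degenerate random field, and for random bonds in zero field. For finitely valued disorder, a deterministic scheme gives these quantities in a time polynomial in the number of digits, with the same polynomial at all temperatures. Some condition on the disorder is necessary: we construct a strip whose overlap has no limit as $T\to0$.

PACS numbers: 75.10.Nr, 05.50.+q, 02.50.+s

The thermodynamics of a disordered strip is contained in the Lyapunov exponent of a product of positive matrices. Crisanti, Paladin, Serva and Vulpiani [1] showed how to obtain its derivatives by iterating the differentiated matrices along with the product. On the basis of computations on the random field Ising chain, they concluded that the convergence is fast and that the limit $T\to0$ is regular. They gave no error bounds.

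The general theory developed for positive matrices gives bounds at fixed temperature. The exponent is analytic [2], and it can be approximated very accurately by determinant expansions [3,4] and related series [5]. These estimates rest on the projective contraction of the matrices [6]. For a chain with coupling $J$ the contraction coefficient is $\tanh\beta J$, so the estimates deteriorate exponentially with $\beta=1/T$. At $T=0$ there are transfer methods for ground states [7], and the Gibbs state of the ferromagnetic chain with binary fields is known to converge [8].

This letter removes the temperature from the bounds, for derivatives of every order and for strips of any finite cross section. We use the memory loss property of Mairesse [9]. Merlet [10] proved that it is generic among max-plus matrices, but this does not decide the case of Ising matrices, whose entries are linearly related. We show that the property follows from any non-degenerate random field, and that it controls all temperatures at once.

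A strip consists of slices $i=0,\dots,N$, each with $d$ states. For $W$ Ising spins per slice, $d=2^W$. The Hamiltonian is

$$H_N(s)=\sum_{i=1}^N U_i(s_{i-1},s_i),\tag{1}$$

where the $U_i$ are independent, identically distributed real matrices. No moment condition is imposed. Let $E_N=\min H_N$. For two replicas $s,t$ we write $S_i=(s_i,t_i)$ and $Q_N=\sum_i O(S_{i-1},S_i)$, where $|O|\le1$ is the overlap per slice or any other local observable. Define

$$Y_N(\beta,\omega)=\sum_{s,t}e^{-\beta[H_N(s)+H_N(t)-2E_N]+\omega Q_N},\qquad G_N=\frac1N\ln\frac{Y_N}{d^2}.\tag{2}$$

We allow $\beta\in[0,\infty]$. At $\beta=\infty$ the sum runs over pairs of ground states.

We denote by $D$ any of the operators $\beta^j\partial_\beta^j\partial_\omega^l$, and by $k=j+l$ its order. Equivalently, $D$ is $\partial_\lambda^j\partial_z^l$ at $\lambda=z=0$, after the substitution $(\beta,\omega)\to(\beta(1+\lambda),\omega+z)$. This defines $D$ at $\beta=\infty$ as well. If $g=\lim G_N$, the quantities

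$$\tfrac12(g-\beta\partial_\beta g),\qquad \tfrac12\beta^2\partial_\beta^2g,\qquad \partial_\omega g,\qquad \partial_\omega^2g\tag{3}$$

at $\omega=0$ are the entropy and specific heat per slice, the mean overlap $\bar q$, and the susceptibility $\chi_{\rm SG}$.

Consider first $T=0$. Starting from $m_0=0$, we iterate

$$\tilde m_i(s')=\min_s[m_{i-1}(s)+U_i(s,s')],\qquad m_i=\tilde m_i-\min\tilde m_i,$$

$$\Delta_i(s,s')=m_{i-1}(s)+U_i(s,s')-\tilde m_i(s').\tag{4}$$

Then $\Delta_i\ge0$, every column of $\Delta_i$ contains a zero, and

$$H_N(s)-E_N=\sum_i\Delta_i(s_{i-1},s_i)+m_N(s_N).$$

The ground states are thus the paths on which all these terms vanish, as in Ref. [7].

The same variables serve at finite temperature. Put

$$B_i(S,S')=e^{-\beta[\Delta_i(s,s')+\Delta_i(t,t')]+\omega O(S,S')},\qquad w_i(S)=e^{-\beta[m_i(s)+m_i(t)]},\tag{5}$$

with the convention $\infty\cdot0=0$. From the row vector $v_0\equiv d^{-2}$ we iterate

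$$n_i=v_{i-1}B_iw_i,\qquad v_i=v_{i-1}B_i/n_i.\tag{6}$$

It follows that $n_i=Y_i/Y_{i-1}$ and $G_N=N^{-1}\sum_i\ln n_i$. Running (6) on power series in $\lambda,z$, truncated at order $k$, gives $DG_N$. This is the idea of Ref. [1], with the ground state energy removed at each step.

For a block of $L$ steps, let $F(u,u')$ be its minimal energy when the end states are $u,u'$. The block has *rank one* if $F(u,u')=F_1(u)+F_2(u')$. The strip has *memory loss* if, for some $L$, this happens with probability $p>0$. Our main result is the following, where $\mathbb E$ is the disorder average.

**(A)** *Assume memory loss. There is a function $g(\beta,\omega)$ with the following properties. For every $R$ there are $C,c>0$, depending only on $d,L,p,R$, such that for all $D$, all $\beta\in[0,\infty]$ and all $|\omega|\le R$,*

$$|Dg|\le A_k,\qquad |\mathbb E\,D\ln n_N-Dg|\le A_ke^{-cN},\qquad \mathbb E\,(DG_N-Dg)^2\le \frac{A_k^2}{N},\tag{7}$$

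*where $A_k=C^{k+1}(k!)^2$. Each $Dg$ is continuous up to $\beta=\infty$. Almost surely, $DG_N\to Dg$ uniformly on $[0,\infty]\times[-R,R]$.*

To prove (A), we decompose $\ln n_i$ according to the distance into the past. Let $Y_{a,b}$ be the sum (2) for the slices $a,\dots,b$ alone. Set $X_{i,0}=0$ and

$$X_{i,\ell}=\ln\frac{Y_{i-\ell,i}}{Y_{i-\ell,i-1}},\qquad \xi_{i,\ell}=X_{i,\ell}-X_{i,\ell-1}.\tag{8}$$

Then $\ln n_i=\sum_{\ell=1}^i\xi_{i,\ell}$, and $\xi_{i,\ell}$ depends only on $U_{i-\ell+1},\dots,U_i$. We bound $\xi_{i,\ell}$ crudely for complex parameters and sharply for real ones, and then interpolate. Below, $C$ and $c$ may change from line to line.

Let $\kappa=R+1+4\ln d$. For a strip of at most $\ell$ steps and real $|\omega|\le R+1$, we have $|\ln Y|\le\kappa\ell$ at every $\beta$. Indeed, there is at least one ground state, and there are at most $d^{4\ell}$ terms. Write $\mathcal E=\beta[H(s)+H(t)-2E]\ge0$, and let $\langle\cdot\rangle$ be the average with the weights of (2). Then

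$$\langle e^{\mathcal E/2}\rangle=Y(\beta/2,\omega)/Y(\beta,\omega)\le e^{2\kappa\ell}.$$

For complex $|\lambda|,|z|\le\rho=[3(4\kappa+1)\ell]^{-1}$, Jensen's inequality gives

$$\left|\frac{Y(\beta(1+\lambda),\omega+z)}{Y(\beta,\omega)}-1\right|\le\langle e^{\rho(\mathcal E+\ell)}\rangle-1\le e^{(4\kappa+1)\rho\ell}-1<\frac12.\tag{9}$$

Hence $\xi_{i,\ell}$ is holomorphic in this polydisc, and there $|\xi_{i,\ell}|\le4(\kappa\ell+1)$.

Now take real parameters and finite $\beta$. The steps $i-\ell+2,\dots,i-1$ enter all four sums defining $\xi_{i,\ell}$. Choose among them $\lfloor(\ell-2)_+/L\rfloor$ consecutive disjoint blocks, and let $K$ be the number of these having rank one. The two-replica transfer matrix of such a block is

$$e^{-\beta[F_1(s)+F_1(t)]}\;y(S,S')\;e^{-\beta[F_2(s')+F_2(t')]},\qquad |\ln y(S,S')|\le\kappa L.\tag{10}$$

The outer factors are diagonal and cancel in cross ratios. The image of the matrix therefore has diameter at most $4\kappa L$ in the Hilbert metric

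$$\operatorname{dist}(v,v')=\max_S\ln\frac{v(S)}{v'(S)}-\min_S\ln\frac{v(S)}{v'(S)},$$

whatever the temperature. By Birkhoff's theorem [6], a positive matrix of diameter $\Lambda$ contracts this metric by the factor $\tanh(\Lambda/4)$. Thus rank one blocks contract by $\tau=\tanh\kappa L<1$, and the other steps do not expand.

Suppose $K\ge1$. After a rank one block, the function $m$ of (4) no longer depends on where the strip began. The increment of the ground state energy at step $i$ is then the same in $X_{i,\ell}$ and $X_{i,\ell-1}$, and it cancels in $\xi_{i,\ell}$. What remains is the difference of $\ln(v\,\mathcal T_i\mathbf 1/v\,\mathbf 1)$ between two positive vectors $v$, where $\mathcal T_i$ is the unshifted two-replica transfer matrix. This difference is at most the Hilbert distance of the vectors, which is at most $4\kappa L\tau^{K-1}$. Using (9) when $K=0$, we obtain

$$|\xi_{i,\ell}|\le C\ell\,\tau^K\tag{11}$$

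at all real points of the polydisc. Letting $\beta\to\infty$ in the finite sums extends (11) to $T=0$.

We interpolate with the two-constants theorem. If $f$ is holomorphic in the unit disc, with $|f|\le1$ there and $|f|\le\eta\le1$ on the real diameter, then $|f(z)|\le\eta^{1/3}$ for $|z|\le1/2$. The exponent is admissible because the harmonic measure of the diameter in either half disc is at least $1-(4/\pi)\arctan(1/2)>1/3$ at those points. Applying this in $\lambda$ and then in $z$ gives $|\xi_{i,\ell}|\le C\ell\tau^{K/9}$ in the polydisc of radius $\rho/2$.

The variable $K$ is binomial, and it does not depend on $\beta$ or $\omega$. Cauchy's inequalities therefore give

$$\Big[\mathbb E\sup_{\beta,\,|\omega|\le R}|D\xi_{i,\ell}|^2\Big]^{1/2}\le k!\,(C\ell)^{k+1}e^{-c\ell}\equiv b_\ell .\tag{12}$$

Extend the disorder to all integers $i$ and define $g=\sum_{\ell\ge1}\mathbb E\,\xi_{0,\ell}$. By (12) the series can be differentiated term by term. Since $\sum_\ell\ell\, b_\ell\le C^{k+1}(k!)^2$, and its tails are exponentially small, the first two bounds of (7) follow. The bias of $DG_N$ is at most $N^{-1}\sum_\ell\ell\, b_\ell$. For fixed $\ell$, the variables $\xi_{i,\ell}$ and $\xi_{i',\ell}$ are independent when $|i-i'|\ge\ell$. The standard deviation of $DG_N$ is thus at most $\sum_\ell(2\ell/N)^{1/2}b_\ell$, which gives the third bound.

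Finally, each $D\xi_{i,\ell}$ is continuous on $[0,\infty]\times[-R,R]$. By (12), $\sum_{\ell\ge1}D\xi_{i,\ell}$ is an integrable, stationary and ergodic sequence in the Banach space of continuous functions on this set. Its differences from $D\ln n_i$ are almost surely summable in norm. The ergodic theorem in separable Banach spaces completes the proof of (A).

In particular, the limits $N\to\infty$ and $T\to0$ can be taken in either order, or together, in all the quantities (3). The specific heat tends to zero, and the other three tend to their values in the uniform measure on ground states.

Since $g$ is smooth in $\omega$, the Gärtner–Ellis theorem gives the large deviations of $Q_N/N$ in almost every sample, with rate

$$I_\beta(q)=\sup_\omega[\omega q-g(\beta,\omega)+g(\beta,0)]\ge\frac{(q-\bar q)^2}{2\max(A_2,2)}.\tag{13}$$

For the inequality, take $R=1$ and $\omega=(q-\bar q)/\max(A_2,2)$. Thus $P(q)$ concentrates on one value, at an exponential rate bounded below independently of $T$.

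We now show that the hypothesis of (A) holds very generally.

**(B)** *Let*

$$U_i(s,s')=V_i(s,s')-\sum_a h_{i,a}\phi_a(s,s'),\tag{14}$$

*where the finitely many functions $\phi_a=\pm1$ are such that their values determine $s'$. Suppose that the $h_{i,a}$ are independent of each other and of the $V_i$, and that none of them is almost surely constant. Then the strip has memory loss, whatever the law of $V_i$.*

The proof consists in planting a ground state. Choose numbers $\alpha_a$ and $\delta>0$, and bounded intervals

$$I_a^+\subset[\alpha_a+\delta,\infty),\qquad I_a^-\subset(-\infty,\alpha_a-\delta],$$

in each of which $h_{i,a}$ falls with positive probability. Choose also a bounded set in which $V_i$ falls with positive probability. On these events all entries of $U_i$ are bounded in modulus by some $A$.

Take a block of $2n$ steps, with $n>2A/\delta$, whose $V_i$ lie in the bounded set. Let $s^*$ be the first minimizer, in lexicographic order, of its energy when every $h_{i,a}$ is replaced by $\alpha_a$. Since $s^*$ depends only on the $V_i$, with positive probability each $h_{i,a}$ lies in the interval whose sign is $\phi_a(s^*_{i-1},s^*_i)$. On this event every configuration of the block satisfies

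$$H(s)-H(s^*)\ge2\delta\;\#\{i\ge1:s_i\ne s_i^*\}.\tag{15}$$

Fix the end states $u,u'$ and a corresponding minimizer $s$. Changing only the two ends of $s^*$ shows that $H(s)\le H(s^*)+4A$. By (15), fewer than $n$ of the slices $1,\dots,2n$ disagree with $s^*$. Hence $s$ agrees with $s^*$ at some slice in $[1,n]$ and at some slice in $[n+1,2n]$.

Between these two slices we may replace $s$ by $s^*$ without raising the energy, because $s^*$ is a global minimizer. For every $u,u'$ there is thus a minimizer passing through $s_n^*$. The minimal energy splits at that slice as $F_1(u)+F_2(u')$, which proves (B).

Taking for $\phi_a$ the spins of the slice covers every strip or bar in a non-degenerate random field. The field may be weak, discrete or heavy tailed, and the couplings may be frustrated or involve several spins.

Random bonds in zero field, for instance $\pm J$, are covered when the cross section is connected. Fix a site $x_0$ and use the variables $s_i(x)=\sigma_i(x)\sigma_{i-1}(x_0)$. The bond products within and between slices become

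$$s_i(x)s_i(y)\qquad\text{and}\qquad s_i(x)s_{i-1}(x)s_{i-1}(x_0),$$

and together they determine $s_i$. In this case $Q_N$ is the link overlap.

A single sample of length $N$ has error $O(N^{-1/2})$, so the cost of (6) grows exponentially with the number of digits required. The second bound in (7) allows a much faster scheme.

**(C)** *Fix a strip with memory loss in which $U_i$ takes finitely many values, with real algebraic entries and rational probabilities. Let $O$ be rational, and fix $D$ and $R$. Given rational $|\omega|\le R$ and $\beta$ rational or infinite, one can compute $Dg$ within $2^{-\nu}$ in deterministic time polynomial in $\nu$ and in the number of bits of $\beta$ and $\omega$.*

Thus $T=0$ and $T=2^{-\nu}$ obey the same polynomial bound as $T=1$. Polynomial discretization of transfer operators is a standard device (see, e.g., Ref. [11]). The new point is the uniformity in $T$, which we obtain by treating $m_i$ exactly and interpolating only the remaining degeneracy factors.

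By (7), it suffices to compute $D(\mathbb E\ln Y_N-\mathbb E\ln Y_{N-1})$ for some $N=O(\nu)$. For real parameters and $x\in\mathbb R^{d^2}$, define

$$\Phi_i(m,x)=\mathbb E\big[\ln(e^xB_{i+1}\cdots B_Nw_N)\,\big|\,m_i=m\big],$$

where the exponential is taken componentwise. Then $\Phi_N$ is explicit, $\Phi_0(0,0)=\mathbb E\ln Y_N$, and

$$\Phi_{i-1}(m,x)=\sum_U\mathbb P(U)\,\Phi_i\big(m',\ln(e^xB)\big),\tag{16}$$

with $m'$ and $B$ obtained from $m$ and $U$ by (4) and (5).

Each component of $m_i$ is a difference of two sums of $i$ entries. If there are $u$ distinct entries, at most $(2N+1)^{ud}$ vectors $m$ occur. They can be generated and compared exactly, in polynomial time, in a fixed number field.

Increase $\kappa$ to an integer. Every column of $\Delta_i$ contains a zero, so (16) maps the box $\|x\|_\infty\le\kappa i$ into the box $\|x\|_\infty\le\kappa(i+1)$, at every temperature. Moreover, $\Phi_i(m,\cdot)$ is an average of functions $\ln\sum_Sc_Se^{x(S)}$, with $c_S\ge0$ and $|\ln\sum_Sc_S|=O(N)$. It is therefore 1-Lipschitz in the maximum norm for real $x$. It is also holomorphic and $O(N)$ within distance one of the box in each complex coordinate, because the sum then has argument at most one in modulus.

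Divide each box into unit cubes. Iterate (16) backwards, replacing the function on each cube by its Chebyshev interpolant of degree $M=N^2$ in each variable. The Taylor polynomial of $\Phi_i$ of that degree, at the centre of a cube, has error $O(N2^{-M})$. The interpolation operator has norm at most $M^{d^2}$. The uniform errors hence satisfy

$$e_{i-1}\le M^{d^2}\big[e_i+O(N2^{-M})\big].\tag{17}$$

Rounding to $O(N^2)$ bits is absorbed in the last term. Here we use the Lipschitz bound, and the fact that the components of $e^x$ and $e^xB$ lie in $[e^{-O(N)},e^{O(N)}]$. Entries of $B$ and $w_N$ below the working precision are set to zero.

For large $N$, (17) gives $e_0\le2^{-N^2/2}$. The numbers of vectors $m$, cubes and nodes are all polynomial in $N$. A divided difference with mesh $2^{-N}$ in $\lambda$ and $z$ now gives the required derivative. By (12) at order $k+1$, its error is $O(2^{-N}+2^{kN-N^2/2})$. This proves (C).

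As an application, take the Ising chain with $J=1$ and equiprobable fields $\pm h$, where $1<h<2$. It shows that the smoothness in (A) cannot be replaced by analyticity.

In a ground state, two neighbours with the same field both follow it, since $h>1$. Between such pairs lie strings of sites with alternating fields. A string contains at most one domain wall: removing two successive walls gains $4$ and costs at most $2h$. Parity then excludes walls from strings of odd length. A string of $2n-2$ sites has one wall, with $n$ optimal positions spaced by two sites. Such strings have density $2^{-2n-1}$. Therefore

$$g(\infty,\omega)=\omega+\sum_{n\ge2}2^{-2n-1}\ln Z_n(e^{-4\omega}),\tag{18}$$

$$Z_n(x)=\sum_{a,b=1}^nx^{|a-b|}=\frac{n(1-x^2)-2x+2x^{n+1}}{(1-x)^2}.$$

On compact subsets of $|x|>1$, the term $2x^{n+1}$ dominates for large $n$. Thus $\sum_n2^{-2n-1}Z_n'/Z_n$ is meromorphic in $|x|>1$. Every zero of a $Z_n$ in this region is a pole, because all residues are positive.

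Now $n^{-2}Z_n(e^{y/n})\to2(e^y-1-y)/y^2$ locally uniformly. The limit has infinitely many zeros, and the large ones have ${\rm Re}\,y>0$, since $|e^y|=|1+y|$. By Hurwitz's theorem the poles accumulate at $x=1$. The identity theorem then shows that $g(\infty,\omega)$ is not analytic at $\omega=0$. This is a singularity of Griffiths type [12], which leaves all derivatives finite [13].

It remains to ask whether the limit $T\to0$ is regular on every strip. Without disorder, the Gibbs state of a finite-range chain always converges [14]. The known counterexamples require continuous spins, infinite range or higher dimension [15,16]. With disorder the answer is negative.

**(D)** *There is an Ising strip of width four, with multi-spin couplings between adjacent slices and three-valued $U_i$, whose mean overlap per spin has both $0$ and $3/4$ as limit points when $T\to0$.*

The construction uses log-periodic oscillations of the kind found by Derrida and Hilhorst [17] to select between two competing sectors. We start with eight states, in the sectors $\{a,a_1,\dots,a_4\}$ and $\{b,b_1,b_2\}$. The disorder takes the values $\mathsf P,\mathsf A,\mathsf B$ with probabilities $1/2$, $r/2$, $(1-r)/2$. The energies are as follows.

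- Under $\mathsf P$, keeping the state or moving among $a_1,\dots,a_4$ costs $0$.
- Under $\mathsf A$ or $\mathsf B$, going from the first sector to $a$, or from the second to $b$, costs $0$.
- Under $\mathsf A$, going from the first sector to any of $a_1,\dots,a_4$ costs $2$.
- Under $\mathsf B$, going from the second sector to $b_1$ or $b_2$ costs $1$.
- Every other transition costs $24$.

Put $\varepsilon=e^{-\beta}$. Give each slice in state $a$ or $b$ an extra weight $e^{\varepsilon t_a}$ or $e^{\varepsilon t_b}$, with $t_a,t_b$ fixed and $\varepsilon$ small.

Cut the disorder into independent cells, each made of one $\mathsf A$ or $\mathsf B$ followed by $j-1$ symbols $\mathsf P$. The length $j\ge1$ has probability $2^{-j}$ and mean $2$. The rows of $\mathsf A$ and $\mathsf B$ depend only on the sector, so each cell reduces exactly to a $2\times2$ matrix $\mathcal M$. The paths avoiding the cost $24$ contribute the diagonal entries

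$$z_a=e^{\varepsilon t_aj}+1_{\mathsf A}\,\varepsilon^24^j,\qquad z_b=e^{\varepsilon t_bj}+1_{\mathsf B}\,2\varepsilon.$$

The other paths number at most $8^j$ and have weight at most $\varepsilon^{24}e^j$, while $z_a,z_b\ge e^{-j}$. Hence, entry by entry,

$${\rm diag}(z)\le\mathcal M\le{\rm diag}(z)\,(I+\eta\,\mathbf 1\mathbf 1^{\sf T}),\qquad\eta=\varepsilon^{24}64^j.\tag{19}$$

Since $\mathbb E\,\eta^{1/12}=O(\varepsilon^2)$, the first two moments of $\ln(1+2\eta)$ are $O(\varepsilon^2)$.

Summing over $j$, we find

$$\mathbb E\ln z_a=\varepsilon[2t_a+r\Theta(\beta)+o(1)],\qquad \mathbb E\ln z_b=\varepsilon[2t_b+2(1-r)+o(1)],\tag{20}$$

$$\Theta(\beta)=\sum_{j\in\mathbb Z}\psi(2^je^{-\beta}),\qquad\psi(x)=\frac{\ln(1+x^2)}{x}.$$

The terms $j\le0$ add only $O(\varepsilon)$ to $\Theta$. The dependence on $t_a,t_b$ follows by dominated convergence from $|\ln(1+xe^{-y})-\ln(1+x)|\le|y|\min(1,xe^{|y|})$. The same sums show that $\mathbb E|\ln z|$ and $\mathbb E\ln^2z$ are $O(\varepsilon)$ in both sectors.

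Let $\gamma$ be the Lyapunov exponent per cell. By (19) it is at least the larger of the two averages (20). For an upper bound, take $n=\lceil\Gamma/\varepsilon\rceil$ cells, with $\Gamma\ge1$ fixed. Let $\Pi_a,\Pi_b$ be the products of $z_a,z_b$ over these cells, and put

$$\zeta=\sum|\ln(z_a/z_b)|,\qquad\theta=\sum\ln(1+2\eta).$$

Expanding (19), the sum of the entries of the product of the $n$ matrices is at most

$$(\Pi_a+\Pi_b)\,[1+2e^\zeta(e^\theta-1)].\tag{21}$$

As $\varepsilon\to0$, $\mathbb E\zeta^2$ stays bounded and $\mathbb E\theta^2\to0$. The logarithm of the square bracket tends to zero in probability and is at most $\ln2+\zeta+\theta$, so its mean tends to zero. The variances of $\ln\Pi_a$ and $\ln\Pi_b$ are $O(\Gamma)$. Subadditivity then gives

$$n\gamma\le n\max(\mathbb E\ln z_a,\mathbb E\ln z_b)+O(\sqrt\Gamma)+o(1).$$

Letting $\varepsilon\to0$ and then $\Gamma\to\infty$, we obtain

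$$\gamma/\varepsilon=\max\{2t_a+r\Theta(\beta),\;2t_b+2(1-r)\}+o(1).\tag{22}$$

The function $\Theta$ is continuous, with period $\ln2$. Its Fourier coefficient at a frequency $y\in(2\pi/\ln2)\mathbb Z$ is

$$\frac1{\ln2}\int_0^\infty x^{iy-2}\ln(1+x^2)\,dx=\frac{\pi}{(1-iy)\cosh(\pi y/2)\ln2}\ne0.\tag{23}$$

Thus $\Theta$ is not constant, and its mean is $\pi/\ln2$. Choose $r$ so that $2(1-r)/r=\pi/\ln2$. Then $r\Theta-2(1-r)$ is positive at some $\beta_+$ and negative at some $\beta_-$.

Along each sequence $\beta_\pm+k\ln2$, the convex functions (22) converge to a limit that is differentiable at $t_a=t_b=0$. Their gradients at that point therefore converge too. These gradients are twice the Gibbs densities of the states $a$ and $b$. The density of $a$ thus tends to one along the first sequence, and that of $b$ along the second.

Finally, add to each slice a free variable $\pm$ that does not enter the energy. Identify the sixteen states with the configurations of four spins, in such a way that

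$$(a,\pm)=(+,+,+,\pm),\qquad(b,\pm)=\pm(+,-,+,-).$$

Any function of two adjacent slices is a multi-spin Ising interaction. The mean overlap per spin tends to $3/4$ along the first sequence and to $0$ along the second, which proves (D).

In conclusion, any non-degenerate random field makes the transfer matrix method converge at a rate independent of the temperature, for derivatives of every order. For finitely valued disorder, the cost can be made polynomial in the number of digits throughout $0\le T\le\infty$. The regularity at $T=0$ observed in Ref. [1] holds in this generality, but it can fail without memory loss. Our constants and the degree of the polynomial grow with the cross section, so the results concern strips and bars and do not pass to infinite width. We have treated equilibrium and ground states, and not the excited metastable states also counted in Ref. [1].

---

[1] A. Crisanti, G. Paladin, M. Serva and A. Vulpiani, *Products of Random Matrices for Disordered Systems*, arXiv preprint (April 1993).

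[2] D. Ruelle, Adv. Math. **32**, 68 (1979).

[3] M. Pollicott, Invent. Math. **181**, 209 (2010).

[4] N. Jurga and I. Morris, Nonlinearity **32**, 4117 (2019); arXiv:1901.10944.

[5] N. Alibabaei, *On the intersection of Cantor sets and products of random matrices*, preprint (2025).

[6] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

[7] B. Derrida, J. Vannimenus and Y. Pomeau, J. Phys. C **11**, 4749 (1978).

[8] P. M. Bleher, J. Ruiz and V. A. Zagrebnov, J. Stat. Phys. **84**, 1077 (1996).

[9] J. Mairesse, Adv. Appl. Probab. **29**, 444 (1997); arXiv:0707.3672.

[10] G. Merlet, arXiv:math/0405452. For limit theorems under memory loss, see also arXiv:math/0503634.

[11] C. Wormell, Numer. Math. **142**, 421 (2019).

[12] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[13] For analogous smoothness results, see H. von Dreifus, A. Klein and J. F. Perez, Commun. Math. Phys. **170**, 21 (1995); G. Giacomin and R. L. Greenblatt, arXiv:2107.11804.

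[14] J. Brémont, Nonlinearity **16**, 419 (2003); J.-R. Chazottes, J.-M. Gambaudo and E. Ugalde, arXiv:0903.1212.

[15] A. C. D. van Enter and W. M. Ruszel, J. Stat. Phys. **127**, 567 (2007).

[16] J.-R. Chazottes and M. Hochman, Commun. Math. Phys. **297**, 265 (2010); J.-R. Chazottes and M. Shinoda, arXiv:2010.08998.

[17] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983).
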